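# Classical $r$-Matrices and Compatible Poisson Structures for Lax Equations beyond Poisson Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend L.-C. Li's family of compatible Poisson structures from Poisson algebras to modules over arbitrary Lie algebras. The $r$-matrix remains arbitrary. Multiplication by the Lax operator is replaced by any operator field $K$ such that $K$ and $K^2$ are differentials of equivariant maps, and we prove a converse. As an application, every unital associative algebra with a non-degenerate trace carries compatible structures of all orders, satisfying the Virasoro relations. We classify such families on matrix algebras. We also show that brackets which are linear in the $r$-matrix, and use no traces of powers of the Lax operator, stop at order three.

## 1. Introduction

A linear space of bivector fields is a compatible family if all of its members are Poisson. Compatible pairs have been a basic tool in integrable systems since [M]. A pair with a non-degenerate member generates further structures by recursion. The brackets attached to Lax equations are usually degenerate, so their higher structures must be found in some other way.

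A classical $r$-matrix on a Lie algebra gives a linear bracket [STS], and composing the $r$-matrix with intertwining operators gives more linear brackets [RSTS]. On an associative algebra with a trace there are also a quadratic and a cubic bracket. The three are compatible when the $r$-matrix and its skew part satisfy the same modified Yang–Baxter equation [LP, OR]; see [DKV] for a recent treatment. Li [L, Theorem 3.2] found that commutativity allows much more. Let $A$ be a unital Poisson algebra with a non-degenerate ad-invariant pairing such that $(XY,Z)=(X,YZ)$. For every classical $r$-matrix $R$, he proved that the brackets

$$\{F,H\}_{(n)}(L)=\big(L,[R(L^{n+1}dF),dH]+[dF,R(L^{n+1}dH)]\big),\qquad n\ge -1,\tag{1.1}$$

are compatible Poisson structures, related by vector fields which obey the Virasoro relations. He observed that nothing of order greater than three was known for noncommutative algebras, and reported computer calculations of Strack which exclude higher brackets of a particular form. The later accounts [BS, W] quote Li's theorem under the same hypotheses and list the same three brackets in the noncommutative case.

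In this paper we determine what is needed for Li's conclusions. The Lax operator lies in a module over an arbitrary Lie algebra, and no multiplication, unit or invariant pairing is assumed. We use only an operator field $K$ such that $K$ and $K^2$ are differentials of equivariant maps. Constant $K$ gives the intertwiner construction, and $K(L)u=Lu$ gives (1.1). For a class of modules which includes $\mathfrak{gl}_k$, $k\ge5$, and all the algebras in the examples of [L], we show that this condition is also necessary.

The extension applies to noncommutative associative algebras. There it gives an infinite compatible family containing the linear bracket, for every classical $r$-matrix. If $\operatorname{tr}1\neq0$, the family can be chosen polynomial, with a member of each order. These brackets involve invariant functions of $L$, and each differs from a rescaled linear bracket by a bivector of rank at most two. We prove that both features are forced, in the senses made precise in Theorems 6.6 and 6.9.

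Several ingredients come from earlier work. The shape of the brackets and the Virasoro action are taken from [L]. For $r$-matrices on modules see [B, Ku]. Closed operator fields with vanishing Nijenhuis torsion are familiar in the theory of hydrodynamic hierarchies; compare [LM]. Our hypothesis is related to a criterion of Sergyeyev [Se], as explained in Remark 5.3.

Section 2 contains the definitions, and the main result is stated in Section 3. In Section 4 we compute the obstruction to the Jacobi identity. Section 5 treats the Virasoro action and completes the proof. The applications are in Section 6. We work on the full module throughout and do not discuss reduction to submanifolds of Lax operators.

## 2. Preliminaries

Let $\mathfrak g$ be a real Lie algebra and $E$ a $\mathfrak g$-module. Let $E'$ be a submodule of the dual which separates the points of $E$, so that $\langle a\xi,u\rangle=-\langle\xi,au\rangle$ for $a\in\mathfrak g$. The variable $L$ ranges over an open set $U\subset E$, and $D_u$ is the derivative in the direction $u$. Differentials of functions are required to lie in $E'$.

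We use only the product rule and the symmetry of second derivatives. In infinite dimensions one may take locally convex spaces, continuous multilinear operations and smooth maps. No topology is needed for polynomial maps or for their quotients by scalar polynomials.

A bivector field is written $\pi(\xi,\eta)=\langle\xi,\pi^\sharp\eta\rangle$, with $\pi^\sharp(L):E'\to E$. It is Poisson if and only if

$$J_\pi(\xi,\eta,\zeta)=\sum_{\rm cyc}D_{\pi^\sharp\zeta}\,\pi(\xi,\eta)\tag{2.1}$$

vanishes for all constant $\xi,\eta,\zeta\in E'$ (see [D]).

**Definition 2.2.** A *classical $r$-matrix* is a linear map $R:E'\to\mathfrak g$ for which $[\xi,\eta]_R=R(\xi)\eta-R(\eta)\xi$ is a Lie bracket on $E'$. We also require a bilinear map $(\eta,L)\mapsto s_\eta(L)\in E$ with

$$\langle\xi,s_\eta(L)\rangle=\langle\eta,R(\xi)L\rangle .\tag{2.3}$$

The last requirement says that the linear bracket has Hamiltonian vector fields, and it is automatic in finite dimensions. If $E=E'=\mathfrak g$ by means of an invariant pairing, we recover the usual notion, with $s_\eta=R^*[L,\eta]$.

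Put $B(\xi,\eta)=[R\xi,R\eta]-R[\xi,\eta]_R$. Expanding the Jacobi identity for $[\cdot,\cdot]_R$ shows that it is equivalent to

$$\sum_{\rm cyc}B(\xi,\eta)\zeta=0.\tag{2.4}$$

**Definition 2.5.** An *operator field* is a map $N:U\to\operatorname{End}E$ whose transpose $N^*$ preserves $E'$, both being smooth. It is

- *invariant* if $D_{aL}N=aN-Na$ for all $a\in\mathfrak g$;
- *closed* if $\delta N(u,v):=(D_uN)v-(D_vN)u$ vanishes;
- *exact* if $N=dV$ for a map $V:U\to E$ which is *equivariant*, that is, $D_{aL}V=aV$ for all $a\in\mathfrak g$.

An exact field is closed, and differentiating $N(aL)=aV$ shows that it is invariant. Conversely, let $N$ be closed and invariant, with $D_LN=\ell N$ and $\ell\ge0$. Then $NL$ is equivariant, and $D_u(NL)=(D_LN)u+Nu$. Hence $N$ is exact:

$$d(NL)=(\ell+1)N.\tag{2.6}$$

The next notion is needed only for the converse.

**Definition 2.7.** The module $E$ is *ample* if $E\otimes E$ is spanned by tensors $u\otimes v$ with the following property. There are commuting $a_1,a_2,a_3\in\mathfrak g$ which annihilate $u$ and $v$, and there is $w\in E$ such that $a_1w,a_2w,a_3w$ are linearly independent.

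**Lemma 2.8.** *The adjoint modules of the following Lie algebras are ample:*

*(a) $\mathfrak{gl}_k$, for $k\ge5$;*

*(b) the Laurent polynomials, or formal Laurent series, in $\lambda$ with coefficients in $C^\infty(S^1)$, with bracket $\lambda^j(u_\lambda v_x-u_xv_\lambda)$.*

*Proof.* (a) Let $u=E_{ij}$ and $v=E_{ml}$ be matrix units. Choose three-element index sets $P$ and $Q$ with $j,l\notin P$ and $i,m\notin Q$. Let $\tau:P\to Q$ be a bijection fixing $P\cap Q$ pointwise. The three matrices $E_{p,\tau p}$ commute with each other and with $u,v$. Let $w$ have all entries equal to $1$. A column of $[E_{p,\tau p},w]$ with index outside $Q$ is the $p$-th basis vector, so these commutators are independent.

(b) By a partition of unity, we may assume that $u$ and $v$ are supported in arcs of length $1/4$. Take non-zero functions $a_i(x)$ with disjoint supports outside those arcs, and take $w=\lambda$. $\square$

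## 3. A Family of Compatible Poisson Structures on Lie Algebra Modules

For an operator field $N$ and a classical $r$-matrix $R$, let $\pi_N$ be the bivector field of the bracket

$$\{F,H\}_N(L)=\langle dF,R(N^*dH)L\rangle-\langle dH,R(N^*dF)L\rangle .\tag{3.1}$$

It depends linearly on $N$. When $N$ is the identity, it is the Lie–Poisson bracket of $[\cdot,\cdot]_R$. Given an operator field $K$, we write $\pi_n$ and $\{\cdot,\cdot\}_{(n)}$ for the case $N=K^{n+1}$. Lie derivatives are denoted by $\mathcal L$.

**Theorem 3.2.** *Let $K$ be an operator field such that $K$ and $K^2$ are exact. Then the following hold for every classical $r$-matrix.*

*(a) $\pi_n$ is Poisson for every $n\ge-1$. If $K$ has an inverse operator field, $\pi_n$ is Poisson for every $n\in\mathbb Z$.*

*(b) All these structures are compatible.*

*(c) Suppose that $D_LK=K$, and put $V_m=K^mL$ for $m\geq 0$. Then*

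$$[V_m,V_n]=(n-m)V_{m+n},\qquad \mathcal L_{V_m}\pi_n=(n-m)\pi_{m+n},$$

*where $m\ge0$, with $n\ge0$ in the first relation and $n\ge-1$ in the second. If $K(L)e=L$ for a fixed $e\in E$, and $V_{-1}=e$, both relations hold for all $m,n\ge-1$.*

*There is also a converse.*

*(d) Let $E$ be ample. Let $K$ be an invariant operator field which is polynomial or satisfies $D_LK=K$. Suppose that $\pi_{-1}+t\pi_0$ is Poisson for all $t\in\mathbb R$ and all classical $r$-matrices of rank at most two. Then $K$ and $K^2$ are exact.*

The proof is given in Section 5. To recover Li's theorem, take $\mathfrak g=E=E'=A$, $K(L)u=Lu$ and $e=1$. Then $K=d(L^2/2)$, $K^2=d(L^3/3)$ and $V_m=L^{m+1}$, and (3.1) becomes (1.1).

A compatible family need not be generated by a single field.

**Corollary 3.3.** *Let $\mathcal K$ be a linear space of exact operator fields whose squares are exact. For every classical $r$-matrix, the linear bracket and the $\pi_N$, $N\in\mathcal K$, span a compatible family.*

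*Proof.* Apply Theorem 3.2(b) to each $K=N\in\mathcal K$. $\square$

A function $H$ is called invariant if $\langle dH,aL\rangle=0$ for all $a\in\mathfrak g$.

**Theorem 3.4.** *Invariant functions commute in $\{\cdot,\cdot\}_N$. The Hamiltonian system of an invariant function $H$ is the Lax equation $\dot L=R(N^*dH)L$.*

*Proof.* If $H$ is invariant, the second term of (3.1) vanishes. If $F$ is also invariant, so does the first. $\square$

## 4. Invariant Operator Fields and the Jacobi Identity

For an operator field $N$, put

$$T_N(u,v)=(D_{Nu}N)v-(D_{Nv}N)u .$$

This is the commutator of the vector fields $Nu$ and $Nv$. The product rule gives

$$T_N(u,v)=\delta N(Nu,v)+\delta N(u,Nv)+N\,\delta N(u,v)-\delta(N^2)(u,v).\tag{4.1}$$

**Proposition 4.2.** *If $N$ is invariant, then*

$$J_{\pi_N}(\xi,\eta,\zeta)=\sum_{\rm cyc}\big\langle\zeta,\;B(N^*\xi,N^*\eta)L-T_N(s_\xi,s_\eta)\big\rangle .\tag{4.3}$$

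*Proof.* Put $a=R(N^*\xi)$, $b=R(N^*\eta)$ and $c=R(N^*\zeta)$. By (2.3), we have $\pi_N^\sharp\zeta=cL-Ns_\zeta$ and

$$D_v\pi_N(\xi,\eta)=\langle\xi,bv\rangle-\langle\eta,av\rangle+\langle\eta,(D_vN)s_\xi\rangle-\langle\xi,(D_vN)s_\eta\rangle .$$

First take $v=cL$, so that $D_vN=cN-Nc$. After cyclic relabelling, the contribution to (2.1) is

$$\sum_{\rm cyc}\Big(\langle\zeta,[a,b]L\rangle+\langle\xi,(bN-Nb)s_\zeta\rangle-\langle\eta,(aN-Na)s_\zeta\rangle\Big).$$

The contribution of $v=-Ns_\zeta$ is

$$\sum_{\rm cyc}\Big(-\langle\xi,bNs_\zeta\rangle+\langle\eta,aNs_\zeta\rangle-\langle\zeta,T_N(s_\xi,s_\eta)\rangle\Big).$$

When these are added, the terms in $bN$ and $aN$ cancel. The remaining terms in $s_\zeta$ are

$$-\langle\xi,Nbs_\zeta\rangle+\langle\eta,Nas_\zeta\rangle=-\langle[N^*\xi,N^*\eta]_R,s_\zeta\rangle=-\langle\zeta,R([N^*\xi,N^*\eta]_R)L\rangle .$$

Together with $\langle\zeta,[a,b]L\rangle$, they give the first term of (4.3). $\square$

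The next two lemmas dispose of the two terms in (4.3). In both, $f$ is a polynomial, or a Laurent polynomial if $K$ is invertible.

**Lemma 4.4.** *Suppose that $K$ and $K^2$ are closed, and put $u*v=(D_uK)v$. Then $u*v=v*u$ and $Ku*v=u*Kv$. Moreover, $f(K)$ is closed and $T_{f(K)}=0$.*

*Proof.* The product is commutative because $K$ is closed. Since

$$D_u(K^2)v=u*Kv+K(u*v)$$

is symmetric in $u,v$, we obtain $u*Kv=Ku*v$. Thus $u*K^jv$ is symmetric in $u,v$ for every $j$ for which $K^j$ is defined. The expression $D_u(f(K))v$ is a linear combination of terms $K^i(u*K^jv)$, so $f(K)$ is closed. The same is true of $f(K)^2$, and (4.1) gives $T_{f(K)}=0$. $\square$

**Lemma 4.5.** *Let $R$ be a classical $r$-matrix. The sum*

$$\sum_{\rm cyc}\langle\zeta,B(N^*\xi,N^*\eta)L\rangle$$

*vanishes in each of the following cases:*

*(i) $N=f(K)$, where $K$ and $K^2$ are exact;*

*(ii) $N$ is invertible and $N^{-1}$ is exact.*

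*Proof.* Fix $L$ and put $\omega(\xi,\eta,\zeta)=\langle\zeta,B(\xi,\eta)L\rangle$. Let $\sigma$ denote cyclic summation of trilinear forms. If $M=dV$ is exact, then $M(aL)=aV$. Hence (2.4) gives

$$\sum_{\rm cyc}\omega(\xi,\eta,M^*\zeta)=\sum_{\rm cyc}\langle\zeta,B(\xi,\eta)V\rangle=0.\tag{$*$}$$

(i) Let $t_i$ act on trilinear forms by applying $K^*$ to the $i$-th argument. The $t_i$ commute with each other. Their elementary symmetric functions $e_1,e_2,e_3$ also commute with $\sigma$. Applying $(*)$ to $M=1,K,K^2$ gives

$$\sigma\omega=\sigma(t_3\omega)=\sigma(t_3^2\omega)=0 .$$

We have the identities

$$t_1+t_2=e_1-t_3,\qquad t_1t_2=e_2-e_1t_3+t_3^2,\qquad t_3^3=e_1t_3^2-e_2t_3+e_3,$$

and, in the invertible case, $(t_1t_2)^{-1}=e_3^{-1}t_3$. Therefore $f(t_1)f(t_2)$ is a combination of $1,t_3,t_3^2$ whose coefficients are symmetric in $t_1,t_2,t_3$. It follows that $\sigma(f(t_1)f(t_2)\omega)=0$.

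(ii) Define the $t_i$ using $N^*$. Then $\sigma(t_1t_2\omega)=e_3\,\sigma(t_3^{-1}\omega)$, which vanishes by $(*)$. $\square$

**Lemma 4.6.** *Let $E$ be ample and $N$ invariant. If $\pi_N$ is Poisson for every classical $r$-matrix of rank at most two, then $T_N=0$.*

*Proof.* Take $u,v,a_1,a_2,a_3,w$ as in Definition 2.7. For $i\ne j$, put

$$R\xi=\langle\xi,u\rangle a_i+\langle\xi,v\rangle a_j .$$

The image of $R$ is abelian and annihilates $u$ and $v$. Hence $R(R(\xi)\eta)=0$ and $B=0$, so $R$ is a classical $r$-matrix. Here $s_\eta=\langle\eta,a_iL\rangle u+\langle\eta,a_jL\rangle v$. By (4.3), the Jacobi identity becomes

$$a_iL\wedge a_jL\wedge T_N(u,v)=0 .$$

Where $a_1L,a_2L,a_3L$ are independent, the three planes spanned by pairs of them meet only in $0$. So $T_N(u,v)=0$ at such points. For arbitrary $L\in U$, independence holds at $L+t(w-L)$ for all but finitely many $t$, since it holds at $t=1$. Let $t\to0$. Finally, the tensors $u\otimes v$ span $E\otimes E$. $\square$

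## 5. Virasoro Action on the Bivector Fields and Proof of the Main Result

**Theorem 5.1.** *If $V$ is equivariant and $M=dV$ is an operator field, then*

$$\mathcal L_V\pi_N=\pi_{D_VN-MN}.$$

*Proof.* The bivector $\pi_N$ is the antisymmetrization of $\theta(\xi,\eta)=\langle\xi,R(N^*\eta)L\rangle$, and

$$(\mathcal L_V\theta)(\xi,\eta)=D_V\theta(\xi,\eta)-\theta(M^*\xi,\eta)-\theta(\xi,M^*\eta).$$

Differentiating the last factor $L$ in $\theta$ gives $\langle\xi,R(N^*\eta)V\rangle$. By equivariance, this equals $\theta(M^*\xi,\eta)$. What remains is $\langle\xi,R((D_VN-MN)^*\eta)L\rangle$. $\square$

*Proof of Theorem 3.2.* (a), (b) A linear combination of the $\pi_n$ has the form $\pi_{f(K)}$, and $f(K)$ is invariant. By Lemmas 4.4 and 4.5(i), both terms of (4.3) vanish.

(c) For $m\ge0$, the field $K^m$ is closed and invariant, and $D_LK^m=mK^m$. By (2.6), $V_m$ is equivariant and $dV_m=(m+1)K^m$. Lemma 4.4 gives

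$$(D_{V_m}K)u=K^mL*u=L*K^mu=K^{m+1}u .$$

Now suppose that $Ke=L$. Differentiating gives $u*e=u$, so $D_eK=1$. Invariance of $K$ gives $aL=(D_{aL}K)e=aL-K(ae)$. Thus $K(ae)=0$ on $U$, and differentiating along $e$ gives $ae=0$. So $V_{-1}$ is equivariant.

In all cases, therefore, $dV_m=(m+1)K^m$ and $D_{V_m}K=K^{m+1}$, where a term with coefficient zero is read as zero. It follows that

$$[V_m,V_n]=(n+1)K^nV_m-(m+1)K^mV_n=(n-m)V_{m+n}$$

and

$$D_{V_m}K^{n+1}-dV_m\,K^{n+1}=(n-m)K^{m+n+1}.$$

Theorem 5.1 now gives the second relation.

(d) By Lemma 4.6,

$$0=T_{1+tK}=t\,\delta K+t^2T_K\qquad\text{for all }t.$$

So $\delta K=0$ and $T_K=0$, and (4.1) gives $\delta(K^2)=0$. If $D_LK=K$, apply (2.6) to $K$ and $K^2$. If $K$ is polynomial, apply (2.6) to the homogeneous components of $K$ and $K^2$, each of which is closed and invariant. $\square$

We record a second source of Poisson structures.

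**Proposition 5.2.** *If $N$ is invertible and $N^{-1}$ is exact, then $\pi_N$ is Poisson for every classical $r$-matrix.*

*Proof.* The field $N$ is invariant, and $T_N(u,v)=-N\,\delta(N^{-1})(Nu,Nv)=0$. Use (4.3) and Lemma 4.5(ii). $\square$

The cubic bracket of [LP, OR] is the case $Nu=LuL$, where $N^{-1}=d(-L^{-1})$ on invertible elements.

**Remark 5.3.** If $K=dV$ and $K^2=dW$, Theorem 5.1 gives $\mathcal L_V\pi_{-1}=-\pi_0$ and $\mathcal L_V^2\pi_{-1}=\mathcal L_{KV-2W}\,\pi_{-1}$. So the assertion of Theorem 3.2 about the single pair $\pi_{-1},\pi_0$ can also be deduced from the criterion in [Se, Corollary 1].

## 6. Some Examples

### $1^\circ$ Commutative algebras

**Theorem 6.1.** *Let $E$ carry a bilinear product on which $\mathfrak g$ acts by derivations. Assume that the transposes of the multiplication operators preserve $E'$, and put $K(L)u=Lu$.*

*If the product is commutative and associative, then (a)–(c) of Theorem 3.2 hold for every classical $r$-matrix. Conversely, if $E$ is ample and (a), (b) hold for every classical $r$-matrix, then the product is commutative and associative.*

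*Proof.* For the first assertion, use the equivariant maps $L^2/2$ and $L^3/3$. For the second, the proof of Theorem 3.2(d) gives

$$\delta K(u,v)=uv-vu=0,\qquad T_K(u,v)=(Lu)v-(Lv)u=0 .$$

These identities imply associativity. $\square$

Thus, among ample algebras, Li's construction characterizes the commutative associative ones. On the other hand, his hypothesis on the pairing can be dropped.

For example, take $\mathbb R[p,q]$ with $[p,q]=1$. Every element is a bracket, so there is no pairing of the kind required in [L]. Let $E'$ be the full dual, and put $a=-pq$ and $b=p$, so that $[a,b]=b$. The map $R\xi=\langle\xi,a\rangle b-\langle\xi,b\rangle a$ has $B=0$, and Theorem 6.1 applies.

Nor does $\mathfrak g$ need a multiplication. In the Laurent algebra with bracket $u_\lambda v_x-u_xv_\lambda$, we may take $\mathfrak g=E'$ to be the odd series in $\lambda$ and $E$ the even series, paired by the residue.

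### $2^\circ$ Structures of every order on associative algebras

Let $A$ be a unital associative algebra with a trace such that $(u,v)=\operatorname{tr}uv$ is non-degenerate. Take $\mathfrak g=E=E'=A$, with the commutator bracket. We consider invariant functions $\mu$ such that

$$D_L\mu=\mu,\qquad D_1\mu=1 .\tag{6.2}$$

Such functions always exist.

- If $\operatorname{tr}1\ne0$, take $\mu=\operatorname{tr}L/\operatorname{tr}1$, on all of $A$.
- If $\operatorname{tr}1=0$, as for pseudo-differential operators, take $\mu=\operatorname{tr}L^2/(2\operatorname{tr}L)$, on the set where $\operatorname{tr}L\neq0$.

On $\mathfrak{gl}_k$, a simple real eigenvalue of $L$ is another choice.

**Theorem 6.3.** *Let $\mu$ be an invariant function satisfying (6.2), and let $R$ be any classical $r$-matrix on $A$. Put $w=L-\mu1$ and $Z=[R(d\mu),L]$. Then the brackets*

$$\{F,H\}_{(n)}=\mu^{n+1}\{F,H\}_{(-1)}+(n+1)\mu^n\big((dF,Z)(dH,w)-(dH,Z)(dF,w)\big),\qquad n\ge-1,\tag{6.4}$$

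*are compatible Poisson structures. The Virasoro relations of Theorem 3.2(c) hold for all $m,n\ge-1$, with*

$$V_m=(m+1)\mu^mL-m\mu^{m+1}1 .$$

*If the linear bracket is non-zero, the brackets (6.4) are linearly independent. For $\mu=\operatorname{tr}L/\operatorname{tr}1$, the $n$-th bracket is a homogeneous polynomial of degree $n+2$ in $L$.*

*Proof.* Let $K_\mu u=\mu u+(d\mu,u)w$. By (6.2), $(d\mu,w)=0$, and so

$$f(K_\mu)=f(\mu)+f'(\mu)\,w\otimes d\mu .$$

In particular,

$$K_\mu=d\big(\mu L-\tfrac12\mu^21\big),\qquad K_\mu^2=d\big(\mu^2L-\tfrac23\mu^31\big).$$

We also have $D_LK_\mu=K_\mu$ and $K_\mu1=L$. Theorem 3.2 therefore applies, and (3.1) becomes (6.4).

Since $\mathcal L_{V_{-1}}\pi_n=(n+1)\pi_{n-1}$, no $\pi_n$ vanishes unless $\pi_{-1}$ does. The $\pi_n$ are eigenvectors of $\mathcal L_{V_0}$ with distinct eigenvalues, so they are independent. $\square$

These structures share a set of Lax equations. Let $H_j=|\operatorname{tr}w^j|^{1/j}$, and work where $\mu H_j\ne0$. Then $D_wH_j=H_j$, which gives

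$$(K_\mu^*)^{n+1}d(\mu^{-n-1}H_j)=dH_j .$$

By Theorem 3.4, the equation $\dot L=[R(dH_j),L]$ is Hamiltonian for every bracket (6.4), with Hamiltonian $\mu^{-n-1}H_j$.

If $\mu=\operatorname{tr}L/\operatorname{tr}1$ and $R(1)$ is central, then $Z=0$, and (6.4) merely rescales the linear bracket by a Casimir. Other choices of $\mu$ avoid this. So does the following polynomial construction, for which we do not claim compatibility with the linear bracket. Its last term is the familiar wedge product of the Euler field with a homogeneous vector field; see, for example, [T].

**Proposition 6.5.** *Let $C$ be an invariant homogeneous polynomial of degree $\ell\ge2$, such as $\operatorname{tr}L^\ell$, and put $Z_C=[R(dC),L]$. For every classical $r$-matrix,*

$$(\ell-1)C\,\{F,H\}_{(-1)}-(dF,Z_C)(dH,L)+(dH,Z_C)(dF,L)$$

*is a Poisson bracket, homogeneous of degree $\ell+1$. The brackets with the same $\ell$ are compatible.*

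*Proof.* This is $\pi_N$ for $N=(\ell-1)C-L\otimes dC$. Where $C\ne0$, Euler's identity shows that $N^{-1}=d\big(L/((\ell-1)C)\big)$. Proposition 5.2 gives the Jacobi identity there. Being polynomial, the identity holds everywhere. Compatibility follows from linearity in $C$. $\square$

### $3^\circ$ Classification on matrix algebras

On large matrix algebras, the families (6.4) are the only ones of their kind.

**Theorem 6.6.** *Let $k\ge5$, and let $U\subset\mathfrak{gl}_k$ be an open set of matrices with distinct complex eigenvalues. Let $K$ be an invariant operator field with $D_LK=K$ and $K1=L$. Then $\pi_{-1}+t\pi_0$ is Poisson for all $t$ and all classical $r$-matrices if and only if $K=K_\mu$ for an invariant function $\mu$ satisfying (6.2).*

*Proof.* Sufficiency is Theorem 6.3. For necessity, Lemma 2.8 and Theorem 3.2(d) give $K=dV$ and $K^2=dW$, where $V=\frac12KL$ and $W=\frac13K^2L$.

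Fix $L$, and diagonalize it over $\mathbb C$, with eigenvalues $x_i$. The identities

$$K[a,L]=[a,V],\qquad K^2[a,L]=[a,W],$$

taken with $a=L$, show that $V$ and $W$ are diagonal. Call their entries $v_i$ and $w_i$. Taking $a=E_{ij}$ gives $KE_{ij}=\kappa_{ij}E_{ij}$, where

$$(x_i-x_j)\kappa_{ij}=v_i-v_j,\qquad (x_i-x_j)\kappa_{ij}^2=w_i-w_j .$$

For any three distinct indices, it follows that

$$\sum_{\rm cyc}(x_i-x_j)\kappa_{ij}^m=0,\qquad m=0,1,2 .$$

The three weights $x_i-x_j$ are non-zero. By the Vandermonde determinant, none of the three numbers $\kappa_{ij}$ can differ from both of the others. Hence all the $\kappa_{ij}$ have a common value $\mu$, and

$$V=\mu L+\nu1,\qquad W=\mu^2L+\nu'1 .$$

Since $L$ and $1$ are independent, the coefficients are real, smooth and invariant.

Thus $K=\mu+L\otimes d\mu+1\otimes d\nu$. The relations $K1=L$ and $D_LV=2V$ give (6.2). Modulo multiples of $1$, we then have

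$$K^2u\equiv\mu^2u+(3\mu\,d\mu+d\nu,u)L,\qquad dW(u)\equiv\mu^2u+(2\mu\,d\mu,u)L .$$

Therefore $d\nu=-\mu\,d\mu$, and $K=K_\mu$. $\square$

### $4^\circ$ Brackets without traces

Finally, we show that the invariant functions in $2^\circ$ cannot be replaced by left and right multiplications by $L$. To a real polynomial $\Psi(x,y;p,q)=\sum\psi_{\alpha\beta\gamma\delta}\,x^\alpha y^\beta p^\gamma q^\delta$, associate the bracket

$$\{F,H\}_\Psi=\sum\psi_{\alpha\beta\gamma\delta}\big(L^\beta\,dF\,L^\alpha,\;R(L^\delta\,dH\,L^\gamma)\big)-(F\leftrightarrow H)\tag{6.7}$$

on $\mathfrak{gl}_k$. This class is larger than that of the brackets (3.1) with $N$ a polynomial in left and right multiplication. The three brackets of [LP, OR] correspond to

$$\Psi=y-x,\qquad (y-x)(p+q),\qquad (y-x)pq .$$

For invariant $H$, the terms of the Hamiltonian vector field which contain $R$, rather than $R^*$, are $\sum\psi_{\alpha\beta\gamma\delta}L^\alpha R(L^{\gamma+\delta}dH)L^\beta$. We say that $\Psi$ is *of Lax type* if this is formally a non-zero commutator with $L$. That is, $\Psi(x,y;p,p)$ must be non-zero and divisible by $y-x$.

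We require the Jacobi identity only under the restrictive hypotheses of [LP, OR], namely that $R$ and $\frac12(R-R^*)$ both satisfy

$$[Ru,Rv]-R([Ru,v]+[u,Rv])=-\epsilon[u,v].\tag{6.8}$$

**Theorem 6.9.** *Fix $k\ge7$ and $\epsilon\in\{0,1\}$, and let $\Psi$ be of Lax type. Suppose that (6.7) is Poisson whenever $R$ and $\frac12(R-R^*)$ satisfy (6.8). Then $\Psi$ has degree at most one in each variable, and total degree at most three.*

*Proof.* We first choose test $r$-matrices. Identify $m\otimes m'$ with the operator $u\mapsto(m',u)m$. Put

$$a_1=E_{12}+E_{13},\qquad a_2=E_{24}-E_{34},\qquad c_1=E_{56},\qquad c_2=E_{57}.$$

These four matrices commute. For $s\in\mathbb R$, let

$$R_s=\sum_{i=1}^2\,(s\,a_i\otimes c_i+c_i\otimes a_i).$$

We claim that (6.7) is Poisson for $R_s$. An operator built from commuting matrices satisfies (6.8) with $\epsilon=0$, and so does its skew part. This proves the claim when $\epsilon=0$.

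Let $\epsilon=1$. Let $R^\circ$ be $+1$ on strictly upper triangular matrices, $-1$ on strictly lower triangular matrices, and $0$ on diagonal matrices. If $R'$ is built from diagonal matrices, then $R^\circ+tR'$ and its skew part satisfy (6.8), as one checks on matrix units. The expression (2.1) is quadratic in the $r$-matrix, so its $t^2$ coefficient shows that (6.7) is Poisson for $R'$. This polynomial identity persists under complexification, conjugation and limits.

By the Motzkin–Taussky theorem [MT], every commuting pair of complex matrices is a limit of simultaneously diagonalizable pairs. Apply it to $(a_1,a_2)$ in the block with indices $1,\dots,4$, and to $(c_1,c_2)$ in the block with indices $5,6,7$. The claim follows.

We now compute one component of the Jacobi identity. Write

$$\Phi(x,y;p,q)=s\Psi(x,y;p,q)-\Psi(p,q;x,y)=\sum\varphi_{\alpha\beta\gamma\delta}\,x^\alpha y^\beta p^\gamma q^\delta .$$

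The bivector field associated with $R_s$ is

$$\sum_{i=1}^2\sum\varphi_{\alpha\beta\gamma\delta}\;L^\alpha a_iL^\beta\wedge L^\gamma c_iL^\delta,$$

where $u\wedge v=u\otimes v-v\otimes u$. Abbreviate $\phi(x,y)=\Phi(x,y;p,q)$. Take

$$L=\operatorname{diag}(x,y,y',z,p,q,q,0,\dots,0),$$

and consider the coordinate functions $F=L_{14}$, $G=L_{56}$ and $H=L_{57}$. Their Hamiltonian vectors at $L$ are

$$X_F=0,\qquad X_G=\phi(x,y)E_{12}+\phi(x,y')E_{13},\qquad X_H=\phi(y,z)E_{24}-\phi(y',z)E_{34}.$$

The Jacobi identity therefore says that $D_{X_H}\{F,G\}=D_{X_G}\{F,H\}$.

Both directions change only the first block of $L$. Along them,

$$\{F,G\}=\sum\varphi_{\alpha\beta\gamma\delta}\,p^\gamma q^\delta\,(L^\alpha a_1L^\beta)_{14},$$

and $\{F,H\}$ is the same expression with $a_2$ in place of $a_1$. At a diagonal matrix with entries $x_i$, for $i\neq j$, we have

$$D_{E_{ij}}L^\alpha=\frac{x_i^\alpha-x_j^\alpha}{x_i-x_j}E_{ij}.$$

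Consequently,

$$D_{X_H}\{F,G\}=\phi(y,z)\frac{\phi(x,y)-\phi(x,z)}{y-z}-(y\to y'),$$

$$D_{X_G}\{F,H\}=\phi(x,y)\frac{\phi(x,z)-\phi(y,z)}{x-y}-(y\to y').$$

So the polynomial

$$\Theta=\phi(y,z)\frac{\phi(x,y)-\phi(x,z)}{y-z}-\phi(x,y)\frac{\phi(x,z)-\phi(y,z)}{x-y}$$

is independent of $y$.

It remains to solve this functional equation. Put

$$P=\frac{(x-z)\phi(x,y)-(x-y)\phi(x,z)}{y-z},\qquad Q=\frac{(x-z)\phi(y,z)-(y-z)\phi(x,z)}{x-y}.$$

Both are polynomials, and multiplying out gives

$$PQ=(x-z)\Theta+\phi(x,z)^2 .$$

Hence $PQ$ is independent of $y$. Moreover, $P|_{y=x}=\phi(x,x)$ and $Q|_{y=z}=\phi(z,z)$.

Since $\Psi$ is of Lax type, the polynomial $\phi(x,x)=s\Psi(x,x;p,q)-\Psi(p,q;x,x)$ is non-zero for all but at most one $s$. For the remaining $s$, both $P$ and $Q$ are non-zero, so each is independent of $y$. Their definitions then show that $\phi(x,y)$ and $\phi(y,z)$ have degree at most one in $y$.

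Using two such values of $s$, we conclude that $\Psi$ has degree at most one in each of its four variables. The only possible term of degree four is a multiple of $xypq$. It is absent because $\Psi(x,x;p,p)=0$. $\square$

**Remark 6.10.** Strack's calculations are known to us only through the description in [L], so we have not compared his class of brackets with (6.7). We do not claim that the bounds on $k$ in Theorems 6.6 and 6.9 are optimal.
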